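\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
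\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Class numbers along a Galois representation]{A short proof of Ohshita's lower bound for class numbers along a Galois representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R29; Secondary 11G10, 11R23, 11R34.}
\keywords{class number; Galois representation; Selmer group; Kummer theory; abelian variety}

\begin{abstract}
Let $T$ be a lattice in a $p$-adic Galois representation of a number field, and $K_n$ the field cut out by $T/p^nT$. Ohshita bounded the $p$-part of the class number of $K_n$ from below in terms of a Selmer group. We give a short proof in which all the required unramified extensions come from reducing one $p$-adic cocycle modulo $p^n$, so that no ramification has to be estimated. The proof needs absolute irreducibility only for $T\otimes\Q_p$, and not for $T/pT$. We also recover the explicit form of the bound and its applications to abelian varieties.
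\end{abstract}

\maketitle

\section{Introduction}

Iwasawa's formula describes the growth of class numbers in a $\Z_p$-extension. For towers of division fields, rational points give a lower bound for this growth. Such bounds were found by Greenberg \cite{Gr} and Fukuda--Komatsu--Yamagata \cite{FKY} in the CM case, by Sairaiji--Yamauchi \cite{SY1,SY2} and Hiranouchi \cite{Hi} for elliptic curves over $\Q$, and by Garnek \cite{Ga} for abelian varieties. Ohshita \cite{Oh} replaced the Mordell--Weil group by a Selmer group, and proved a bound for general $p$-adic representations. In this article we give a simpler proof of Ohshita's theorem, under a weaker hypothesis.

Let us describe the setting. Let $p$ be any prime number, $K$ a number field, and $\Sigma$ a finite set of places of $K$ which includes those dividing $p\infty$. Write $G=\Gal(K_\Sigma/K)$ for the Galois group of the maximal extension unramified outside $\Sigma$. Let $G$ act continuously and linearly on $T\simeq\Z_p^d$, where $d\ge1$, and set $V=T\otimes_{\Z_p}\Q_p$ and $W=V/T$. We identify $T/p^nT$ with the $p^n$-torsion $W[p^n]$. Let $K_n$ be the field cut out by the action on this module, and $h_n$ the order of its ideal class group $\Cl(K_n)$.

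A \emph{local condition} $\cF$ is a choice of a subspace $H^1_\cF(K_v,V)\subseteq H^1(K_v,V)$ for each $v\in\Sigma$. (In \cite{Oh}, subspaces are also chosen over finite extensions of $K$. We do not need them.) Let $H^1_\cF(K_v,W)$ be the image of this subspace in $H^1(K_v,W)$. The Selmer group $\Sel_\cF(K,W)$ consists of the classes in $H^1(G,W)$ which localize into $H^1_\cF(K_v,W)$ for all $v\in\Sigma$. Set
\[
\cH_v=H^1_\cF(K_v,W)\big/\bigl(H^1_\cF(K_v,W)\cap H^1_{\mathrm{ur}}(K_v,W)\bigr),
\]
where $H^1_{\mathrm{ur}}$ is the kernel of restriction to inertia. The $\Z_p$-modules $H^1(G,W)$ and $H^1(K_v,W)$ are cofinitely generated, and we put
\[
r_{\Sel}=\corank_{\Z_p}\Sel_\cF(K,W),\qquad r_v=\corank_{\Z_p}\cH_v .
\]
The notation $a_n\succ b_n$ means that $a_n-b_n$ is bounded below.

\begin{thm}\label{thmmain}
If $V$ is absolutely irreducible, then
\[
\ord_p(h_n)\succ d\Bigl(r_{\Sel}-\sum_{v\in\Sigma}r_v\Bigr)n .
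\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Oh}, where $W[p]$ is assumed to be absolutely irreducible and non-trivial. Indeed, in that case the image of $G$ spans $\End(T/pT)$ by Burnside's theorem. By Nakayama's lemma it spans $\End(T)$, so $V$ is absolutely irreducible. The version with explicit error terms is Theorem \ref{thmstr} below.
\end{rem}

The two applications to abelian varieties given in \cite{Oh} can be stated together.

\begin{cor}\label{corab}
Let $A/K$ be an abelian variety of dimension $g$, and $F$ a number field of degree $e$ whose ring of integers $\cO_F$ is a subring of $\End_K(A)$. Let $\fp$ be a prime of $F$ such that $F_\fp=\Q_p$ and the rational $\fp$-adic Tate module of $A$ is absolutely irreducible. Then
\[
\ord_p\#\Cl\bigl(K(A[\fp^n])\bigr)\succ\frac{2g}{e^2}\bigl(\rank_\Z A(K)-g[K:\Q]\bigr)n .
\]
\end{cor}

Let us explain the strategy. The proof in \cite{Oh} constructs, for each $n$, a possibly ramified extension of $K_n$, and compares its degree with its ramification. This takes a uniform bound for the kernels of restriction maps (Lemma 2.6 there), an inductive degree formula (Lemma 2.10), and estimates for local cohomology and inertia groups (Lemma 3.3 and Proposition 3.2). Our proof of Theorem \ref{thmmain} has none of these steps. We remove the ramification once, over $K$ and with coefficients in $T$. The result is a single cocycle
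\[
c\colon G\longrightarrow T^s,\qquad s\ge r_{\Sel}-\sum_{v\in\Sigma}r_v,
\]
which is a coboundary on every inertia group. It maps the kernel of the representation onto a subgroup of finite index in $T^s$. Reducing $c$ modulo $p^n$ then gives a map $\Cl(K_n)\to(T/p^nT)^s$ whose cokernel is bounded by that index.

The simplification lies in this arrangement, and the ingredients are known. Everywhere unramified classes with finite coefficients were used by Prasad--Shekhar \cite{PS} and Dainobu \cite{Da} for elliptic curves; the latter obtains class numbers from them through Ohshita's degree formula. Hiranouchi--Ohshita \cite{HO} point out the role of the divisible part of the fine Selmer group. The finite index argument comes from the Kummer theory of Bashmakov \cite{Ba} and Ribet \cite{Ri}; see \cite[Theorem B]{Ni} for a recent account, and \cite{Ga} for its use with class numbers. It rests on a vanishing theorem, which \cite{Oh} also needs and quotes from \cite{Ru}. We include a direct proof of that theorem.

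In \S\ref{secprel} we construct $c$ and study its image. In \S\ref{secproof} we deduce Theorem \ref{thmmain}, and then treat the explicit error terms. Corollary \ref{corab} is proved in \S\ref{secab}.

\subsubsection*{Notation}
All cocycles are continuous. We write $G_n=\Gal(K_\Sigma/K_n)$, and $G_\infty=\bigcap_nG_n$ for the kernel of the action on $T$. For $v\in\Sigma$ we fix inertia and decomposition groups $I_v\subseteq D_v\subseteq G$, with $I_v=D_v$ if $v$ is infinite. For a $\Z_p$-module $M$, we write $\ell(M)$ for its length, $M_{\mathrm{div}}$ for its maximal divisible submodule, and $T_pM=\varprojlim M[p^n]$.

\section{Preliminaries on cocycles}\label{secprel}

\subsection{Unramified classes}\label{ssur}
Put
\[
U=\Ker\Bigl(H^1(G,W)\longrightarrow\bigoplus_{v\in\Sigma}H^1(I_v,W)\Bigr),\qquad s=\corank_{\Z_p}U .
\]
At an infinite place $H^1(K_v,V)=0$, so $\cH_v=0$ and Selmer classes vanish on $I_v$. At a finite place, a Selmer class vanishes on $I_v$ exactly when its image in $\cH_v$ is zero. Thus $U$ contains the kernel of $\Sel_\cF(K,W)\to\bigoplus_v\cH_v$, and
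\begin{equation}\label{eqs}
s\ge r_{\Sel}-\sum_{v\in\Sigma}r_v .
\end{equation}

\begin{lem}\label{lemur}
There are cocycles $c_1,\dots,c_s\colon G\to T$ which are coboundaries on every $I_v$, and whose classes in $H^1(G,T)$ are linearly independent over $\Z_p$.
\end{lem}

\begin{proof}
For a closed subgroup $\Delta\subseteq G$, multiplication by $p^n$ on $W$ gives an exact sequence
\[
0\to W^\Delta/p^nW^\Delta\to H^1(\Delta,W[p^n])\to H^1(\Delta,W)[p^n]\to0 .
\]
The left terms are finite, so the inverse limit over $n$ is exact. As the groups $H^0(\Delta,W[p^n])$ are finite, the limit of the middle terms is $H^1(\Delta,T)$ \cite[Proposition B.2.3]{Ru}. We get a sequence, natural in $\Delta$,
\begin{equation}\label{eqTate}
0\to B(\Delta)\to H^1(\Delta,T)\to T_pH^1(\Delta,W)\to0,
\end{equation}
in which $B(\Delta)=W^\Delta/(W^\Delta)_{\mathrm{div}}$ is finite.

Lift a basis of $T_pU\simeq\Z_p^s$ to $H^1(G,T)$, and let $\Lambda\simeq\Z_p^s$ be the span of the lifts. By \eqref{eqTate} and the definition of $U$, restriction maps $\Lambda$ into the finite group $\bigoplus_{v\in\Sigma}B(I_v)$. The kernel of this map is free of rank $s$. Take cocycles representing a basis of it.
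\end{proof}

\subsection{The image of a cocycle}
Any cocycle $b$ on $G$ satisfies
\begin{equation}\label{eqconj}
b(\sigma\tau\sigma^{-1})=\sigma b(\tau)+(1-\sigma\tau\sigma^{-1})\,b(\sigma).
\end{equation}
Hence, on a normal subgroup which acts trivially on the coefficients, $b$ is a $G$-equivariant homomorphism.

The next lemma is the vanishing theorem \cite[Theorem C.1.1]{Ru}. We prove it by adapting the classical Casimir argument for Whitehead's lemma. Two textbook facts are used.
\begin{itemize}
\item A compact subgroup $\Gamma\subseteq\GL_m(\Q_p)$ is a Lie subgroup \cite[Part II, Ch.~V, \S9]{Se}. So $\log$ and $\exp$ identify a neighborhood of $1$ in $\Gamma$ with a neighborhood of $0$ in a Lie algebra $\fg\subseteq M_m(\Q_p)$ normalized by $\Gamma$.
\item A Lie subalgebra of $M_m(\Q_p)$ on which the form $\tr(xy)$ vanishes is solvable (Cartan's criterion \cite[Part I, Ch.~V, \S7]{Se}).
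\end{itemize}

\begin{lem}\label{lemvan}
If $V$ is irreducible, then a cocycle $b\colon G\to V$ which vanishes on $G_\infty$ is a coboundary.
\end{lem}

\begin{proof}
Let $G$ act on $E=V\oplus\Q_p$ by $\sigma(x,t)=(\sigma x+tb(\sigma),t)$, with image $\Gamma\subseteq\GL(E)$. It suffices to find a $\Gamma$-linear map $u\colon E\to V$ with $u|_V\neq0$. For then $u|_V$ is bijective, so $\Ker u$ contains a unique vector of the form $(x,1)$. This vector is fixed by $G$, which says that $b(\sigma)=x-\sigma x$.

If $\Gamma$ is finite, we obtain $u$ by averaging a projection onto $V$. Otherwise its Lie algebra $\fg$ is non-zero. The group $\Gamma$ acts trivially on $E/V$ and, by the hypothesis on $b$, faithfully on $V$. Hence $\fg E\subseteq V$, and $\fg$ acts faithfully on $V$. Let $\fk$ be the kernel of the form $\tr(xy)$ on $\fg$. It is an ideal normalized by $\Gamma$.

If $\fk=0$, take dual bases $(x_i)$ and $(y_i)$ of $\fg$, and put $u=\sum x_iy_i$. This does not depend on the bases, so it commutes with $\Gamma$. Moreover $\tr(u|_V)=\tr(u)=\dim\fg\ne0$.

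If $\fk\neq0$, then $\fk$ is solvable, and the last non-zero term $\fa$ of its derived series is abelian and normalized by $\Gamma$. Let $J$ be the ideal generated by $\fa$ in the commutative ring $\Q_p[\fa]\subseteq\End(E)$. Then $JE\subseteq V$, and $JV=V$ by irreducibility. By Nakayama's lemma, some $u\in J$ is the identity on $V$. If $u'$ is another such element, then $u'=uu'=u'u=u$. Being unique, $u$ commutes with $\Gamma$.
\end{proof}

\begin{prop}\label{propopen}
Suppose that $V$ is absolutely irreducible, and let $c=(c_1,\dots,c_s)\colon G\to T^s$ be given by Lemma \ref{lemur}. Then $c(G_\infty)$ is a subgroup of finite index in $T^s$.
\end{prop}

\begin{proof}
By \eqref{eqconj}, $c(G_\infty)$ is a $G$-stable subgroup. It is compact, hence a $\Z_p$-submodule. Suppose that it does not span $V^s$. As $V^s$ is a direct sum of copies of the irreducible $V$, some non-zero $G$-linear map $V^s\to V$ kills $c(G_\infty)$. Since $\End_G(V)=\Q_p$, this means that $\sum a_ic_i$ vanishes on $G_\infty$ for some $a_i\in\Q_p$, not all zero. By Lemma \ref{lemvan}, $\sum a_ic_i$ is the coboundary of some $x\in V$. After multiplying by a power of $p$ we have $a_i\in\Z_p$ and $x\in T$. This contradicts the independence of the classes of the $c_i$.
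\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

The Hilbert class field of $K_n$ lies in $K_\Sigma$, so class field theory identifies $\Cl(K_n)$ with a quotient of $G_n$, compatibly with the action of $G$.

\begin{lem}\label{lemcl}
Let $b\colon G\to(T/p^nT)^m$ be a cocycle which is a coboundary on every $I_v$. Then $b|_{G_n}$ factors through a $G$-equivariant homomorphism $\Cl(K_n)\to(T/p^nT)^m$.
\end{lem}

\begin{proof}
Since $G_n$ acts trivially on the coefficients, $b|_{G_n}$ is an equivariant homomorphism, and it kills $I_v\cap G_n$. By equivariance it kills all $G$-conjugates of $I_v\cap G_n$. These are the inertia groups in $G_n$ at all the places above $v$. So $b|_{G_n}$ cuts out an abelian extension of $K_n$ unramified at every place, finite or infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $c$ be as in Proposition \ref{propopen}, and write $[T^s:c(G_\infty)]=p^\kappa$. By Lemma \ref{lemcl}, the image of $c(G_n)$ in $(T/p^nT)^s$ is a quotient of $\Cl(K_n)$. It contains the image of $c(G_\infty)$, so its index is at most $p^\kappa$. Therefore
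\[
\ord_p(h_n)\ge dsn-\kappa\qquad\text{for all }n\ge0,
\]
and the theorem follows from \eqref{eqs}.
\end{proof}

The same lattice $\Lambda$ gives the explicit error terms of \cite[Theorem 3.4]{Oh}, namely
\[
\nu_{\mathrm{im},n}=\ell\bigl(H^1(G/G_n,W[p^n])\bigr),\qquad
\nu_{v,n}=\ell\bigl(B(I_v)^{D_v}\otimes\Z/p^n\Z\bigr).
\]

\begin{thm}\label{thmstr}
If $W[p]$ is absolutely irreducible, then for every $n\ge0$,
\[
\ord_p(h_n)\ge d\Bigl(r_{\Sel}-\sum_{v\in\Sigma}r_v\Bigr)n-d\nu_{\mathrm{im},n}-d\sum_{v\in\Sigma}\nu_{v,n}.
\]
\end{thm}

\begin{proof}
Let $\Lambda$ be as in the proof of Lemma \ref{lemur}. The map $\Lambda/p^n\Lambda\to H^1(G,W[p^n])$ is injective, because $T_pU/p^nT_pU\to U[p^n]$ is. The restriction of a global class to $I_v$ is $D_v$-invariant, so we may define
\[
M=\Ker\Bigl(\Lambda/p^n\Lambda\longrightarrow\bigoplus_{v\in\Sigma}B(I_v)^{D_v}\otimes\Z/p^n\Z\Bigr).
\]
The classes in $M$ vanish in every $H^1(I_v,W[p^n])$. Put $C=\Cl(K_n)\otimes\Z_p$. Lemma \ref{lemcl} gives a map $M\to\Hom_G(C,W[p^n])$, whose kernel has length at most $\nu_{\mathrm{im},n}$ by inflation--restriction. Thus
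\[
\ell\bigl(\Hom_G(C,W[p^n])\bigr)\ge sn-\nu_{\mathrm{im},n}-\sum_{v\in\Sigma}\nu_{v,n}.
\]
For a composition factor $S$ of the $G$-module $C$, the group $\Hom_G(S,W[p^n])=\Hom_G(S,W[p])$ is $\F_p$ if $S\simeq W[p]$, and zero otherwise. By left exactness, the length on the left is at most the number of factors isomorphic to $W[p]$, hence at most $\ell(C)/d$. Now apply \eqref{eqs}.
\end{proof}

\begin{rem}
In \cite{Oh}, $\nu_{v,n}$ is introduced for finite $v$ only. If $p^n>2$, we may also omit the infinite places from the last sum and from the definition of $M$. Indeed, Lemma \ref{lemcl} uses only the vanishing on $I_v\cap G_n$. If $\tau\in G_n$ is a complex conjugation and $b$ is a $T$-valued cocycle, then $(1+\tau)b(\tau)=0$. Since $1+\tau\equiv2\bmod p^n$ is injective on $T$, we get $b(\tau)=0$. If $p^n=2$, omitting the infinite places gives the bound for the narrow class number. That is also what the argument of \cite{Oh} yields, as it controls ramification at the finite places.
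\end{rem}

\section{Application to abelian varieties}\label{secab}

\begin{proof}[Proof of Corollary \ref{corab}]
Let $T$ be the $\fp$-adic Tate module of $A$. Then $d=2g/e$ and $W[p^n]=A[\fp^n]$. Let $\Sigma$ consist of the places dividing $p\infty$ and those of bad reduction, and let $\cF$ be given by the images of the local Kummer maps. With $Q=F_\fp/\cO_{F_\fp}$, we have
\[
A(K)\otimes_{\cO_F}Q\hookrightarrow\Sel_\cF(K,W),\qquad
A(K_v)\otimes_{\cO_F}Q\simeq H^1_\cF(K_v,W).
\]
The first map shows that $r_{\Sel}\ge\rank_\Z A(K)/e$. For $v\nmid p$ the group $A(K_v)$ has a $p$-divisible subgroup of finite index, so $r_v=0$. The logarithm identifies $\prod_{v\mid p}A(K_v)$, modulo its finite torsion subgroup, with an $\cO_F$-stable lattice in $\Lie(A)\otimes_\Q\Q_p$. Since $\Lie(A)$ is an $F$-vector space of dimension $g[K:\Q]/e$, the $\fp$-component of this lattice has rank $g[K:\Q]/e$. Hence $\sum_vr_v\le g[K:\Q]/e$, and Theorem \ref{thmmain} gives the result.
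\end{proof}

\begin{rem}
The case $F=\Q$ contains \cite[Corollary 1.3]{Oh}. The case $F=K$ contains \cite[Corollary 1.5]{Oh}, on Hilbert--Blumenthal and CM abelian varieties.
\end{rem}

\begin{thebibliography}{FKY}

\bibitem[Ba]{Ba} M.~I. Bashmakov, \emph{The cohomology of abelian varieties over a number field}, Russian Math. Surveys \textbf{27} (1972), no.~6, 25--70.

\bibitem[Da]{Da} N. Dainobu, \emph{Ideal class groups of division fields of elliptic curves and everywhere unramified rational points}, arXiv:2304.05035.

\bibitem[FKY]{FKY} T. Fukuda, K. Komatsu and S. Yamagata, \emph{Iwasawa $\lambda$-invariants and Mordell--Weil ranks of abelian varieties with complex multiplication}, Acta Arith. \textbf{127} (2007), 305--307.

\bibitem[Ga]{Ga} J. Garnek, \emph{On class numbers of division fields of abelian varieties}, J. Th\'eor. Nombres Bordeaux \textbf{31} (2019), 227--242.

\bibitem[Gr]{Gr} R. Greenberg, \emph{Iwasawa theory---past and present}, Adv. Stud. Pure Math. \textbf{30} (2001), 335--385.

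\bibitem[Hi]{Hi} T. Hiranouchi, \emph{Local torsion primes and the class numbers associated to an elliptic curve over $\Q$}, arXiv:1703.08275.

\bibitem[HO]{HO} T. Hiranouchi and T. Ohshita, \emph{Asymptotic behavior of class groups and cyclotomic Iwasawa theory of elliptic curves}, arXiv:2203.16039.

\bibitem[Ni]{Ni} L.~J. Nienhaus, \emph{An open image theorem for arboreal Galois representations attached to abelian varieties}, arXiv:2612.35087.

\bibitem[Oh]{Oh} T. Ohshita, \emph{Asymptotic lower bound of class numbers along a Galois representation}, arXiv:1805.03850.

\bibitem[PS]{PS} D. Prasad and S. Shekhar, \emph{Relating Tate--Shafarevich group of an elliptic curve with class group}, arXiv:1912.12928.

\bibitem[Ri]{Ri} K.~A. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. \textbf{46} (1979), 745--761.

\bibitem[Ru]{Ru} K. Rubin, \emph{Euler systems}, Ann. of Math. Stud. \textbf{147}, Princeton University Press, 2000.

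\bibitem[SY1]{SY1} F. Sairaiji and T. Yamauchi, \emph{On the class numbers of the fields of the $p^n$-torsion points of certain elliptic curves over $\Q$}, arXiv:1307.7691.

\bibitem[SY2]{SY2} F. Sairaiji and T. Yamauchi, \emph{On the class numbers of the fields of the $p^n$-torsion points of elliptic curves over $\Q$}, arXiv:1603.01296.

\bibitem[Se]{Se} J.-P. Serre, \emph{Lie algebras and Lie groups}, 2nd ed., Lecture Notes in Math. \textbf{1500}, Springer, 1992.

\end{thebibliography}

\end{document}
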